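\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Interacting molecular motors: Exact efficiency gain and its limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations by Slanina [Phys. Rev. E {\bf 80}, 061135 (2009)] showed that
on-site repulsion can raise the efficiency of a reversible ratchet. We prove
this effect and find its size. At low temperature and slow driving, repulsion
multiplies the energy loss in the steady state by $H_q/q$, where $q$ is the
number of particles per spatial period and $H_q$ is the harmonic number. The
corrections are exponentially small, and the gain is unbounded in $q$. For a
single stroke we show, at any temperature and speed, that every repulsive
on-site interaction lowers the loss and that no on-site interaction does
better than this factor. We also obtain the gain for stepwise driving.
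\end{abstract}
\maketitle

\section{Introduction}

Molecular motors turn chemical energy or external driving into directed
motion, both in cells and in artificial devices \cite{jul,rei,han}. Their
energetic efficiency $\eta$ is the ratio of the work done against a load to
the energy supplied. It is small in ratchets which rely on free diffusion. It
can be close to one in reversible ratchets \cite{par,ast}, where the particles
ride in the minima of a moving potential. In the cold and slow limit, the
shift per cycle in such pumps becomes quantized \cite{che}.

Interaction between the particles changes the transport. Hard-core repulsion
can reverse the current \cite{der,jai}, and in models of kinesin it improves
the efficiency at maximum power \cite{gol}. Coupling can also reduce the
dissipation in linear Langevin systems \cite{kha} and in the transport of
particles which interact hydrodynamically \cite{mon}.

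The question of how large a collective gain can be was addressed by Rolandi,
Abiuso, and Perarnau-Llobet \cite{rol}. They found that the work dissipated by
$n$ driven spins can grow sublinearly. It grows roughly as $n^{0.86}$ for
uniform pair couplings and stays bounded for specially designed ones. These
results assume couplings controlled in time, slow driving, and relaxation of
the whole system on a single time scale independent of $n$. Finite speed and
more realistic kinetics were left open.

Our starting point is Slanina's reversible ratchet with tunable on-site
repulsion \cite{sla1,sla2,sla3}. Here the interaction is static and the
particles jump one at a time. His simulations showed that moderate repulsion
enhances the efficiency, by ten per cent or more, and in Ref.~\cite{sla3} he
traced this to a smaller energy input at nearly unchanged work. The analytical
support consists of mean-field approximations \cite{sla1,sla2}. We know of no
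proof of the effect and of no exact result for its size.

Here we supply both. Let $F$ be the load, $4t$ the period of the driving, and
$q$ the mean number of particles per spatial period. At low temperature and
slow driving we find
\begin{equation}
\frac1\eta-1\simeq\frac{4}{Ft}\,\frac{H(q)}{q}\;,\qquad
\frac1{\eta_0}-1\simeq\frac{4}{Ft}
\label{eq:main}
\end{equation}
for repelling and independent particles, respectively. The function $H(q)$
interpolates linearly between the harmonic numbers $H_n=\sum_{j=1}^n1/j$, with
$H_0=0$. We first solve the problem of a single stroke, where we show that this
logarithmic law is optimal among all on-site interactions, at any temperature
and speed. Then we derive (\ref{eq:main}) for the steady state of the full
model, with an error bound. Finally, we treat the stepwise potential used in
the simulations.

\section{Reversible ratchet in continuous time}

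There are $N\ge1$ particles on a ring of $L\ge6$ sites, with $L$ divisible by
$3$, so that $q=3N/L$. The potential $V(x,\tau)=V_{x\bmod3}(\tau)$ has
$V_0=0$. The pair $(V_1,V_2)$ takes the values $(1,-1)$, $(1,1)$, $(-1,1)$,
$(-1,-1)$ at $\tau=0,t,2t,3t$. It is linear in between and has period $4t$,
where $t\ge1$.

Let $\omega_x$ be the occupation of site $x$, let $\beta$ be the inverse
temperature, and put $f(z)=1/(1+e^{-\beta z})$. Each particle at $x$ jumps to
$y=x\pm1$ at the rate $f(-\delta U)/2$, where
\begin{equation}
\delta U=V(y,\tau)-V(x,\tau)+(y-x)F+u\,(\omega_y-\omega_x+1)
\label{eq:cost}
\end{equation}
will be called the cost of the jump. This is the model of Ref.~\cite{sla3},
with $u=g/(1-g)$, run in continuous time. The number of attempts made by a
particle is thus Poissonian, as it is in the simulation algorithm for large
$N$.

Observed once per period, the configuration is an irreducible finite Markov
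chain, so the steady state is unique. We denote by $X$ and $E$ the steady-state
averages of the shift and of the input energy, per particle and per period. The
total input is $\int\sum_x\omega_x\,\partial_\tau V(x,\tau)\,d\tau$, and the
efficiency is $\eta=FX/E$.

The period consists of three strokes, occupying the intervals $[0,t]$,
$[t,2t]$, and $[2t,4t]$. In each stroke the minimum of the potential passes
from a \emph{rear} site $x$ to the \emph{front} site $x+1$, where
$x\bmod3=2,0,1$, respectively. We call such a pair of sites a \emph{well}.
Neighboring wells are separated by a \emph{barrier} site, whose potential
exceeds the minimum by at least $1$. The difference
$\Delta=V(x,\tau)-V(x+1,\tau)$ grows at the speed $v=2/t$. It runs from $-1$ to
$1$ in the first two strokes and from $-2$ to $2$ in the third.

Particles can be lost from a well by thermal activation or by lagging behind.
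Both effects will be governed by the parameter
\begin{equation}
\kappa=\min\Big(\beta,\frac1{2v}\Big)=\min\Big(\beta,\frac t4\Big)\;.
\end{equation}
We write $z^+=\max(z,0)$, and a dot denotes the derivative with respect to
$\tau$.

\section{Energy loss in one stroke}
\label{sec:stroke}

Consider an isolated well with $n$ particles, of which $K$ are on the front
site. In this section $v>0$ is arbitrary, $\Delta=v\tau$ runs over the whole
real axis, and $K=0$ at $\tau=-\infty$. We also allow any on-site interaction.
Adding a particle to a site which holds $j$ others takes the energy $\mu(j)$.
The interaction is called repulsive if $\mu$ is nondecreasing. The pair
interaction (\ref{eq:cost}) has $\mu(j)=uj$.

The transitions $k\to k+1$ and $k+1\to k$, for $0\le k<n$, have the rates
\begin{equation}
A_k=a_kf_k\;,\qquad B_k=b_k(1-f_k)\;,\qquad
a_k=\frac{n-k}2\;,\qquad b_k=\frac{k+1}2\;,
\end{equation}
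where $f_k=f(\Delta-\theta_k)$ and the thresholds are
\begin{equation}
\theta_k=F+\mu(k)-\mu(n-1-k)=2F-\theta_{n-1-k}\;.
\label{eq:theta}
\end{equation}
Let $P_k$ and $S_k$ be the probabilities that $K=k$ and $K>k$. The $S_k$ tend
exponentially fast to $0$ and $1$ as $\tau\to-\infty$ and $\tau\to\infty$.
The mean energy which the jumps draw from the potential is
\begin{equation}
\int\Delta\,d\langle K\rangle=\sum_kw_k=nF+D_n\;,\qquad
w_k=\int\Delta\,dS_k=\int(\mathbf 1_{\Delta>0}-S_k)\,d\Delta\;.
\label{eq:loss}
\end{equation}
The useful work is $nF$, and this equation defines the loss $D_n$.

We shall prove three inequalities, valid for all $\beta$, $v$, and $n$:
\begin{align}
D_n&\ge2vH_n&&\text{for every interaction,}\label{eq:lower}\\
D_n&\le2vn&&\text{for every repulsive interaction,}\label{eq:upper}\\
D_n&\le2vH_n+\frac{4n^3}{v}\Big(u+\frac1\kappa\Big)^2e^{-2\kappa u}
&&\text{for pair repulsion.}\label{eq:pair}
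\end{align}
Equality in (\ref{eq:upper}) holds exactly when $\mu(0)=\dots=\mu(n-1)$, that
is, for independent particles. By (\ref{eq:pair}), the bound (\ref{eq:lower})
is sharp at every temperature and speed.

The harmonic number has a simple meaning at zero temperature. An independent
particle jumps with mean delay $2$ after its threshold is reached, and so it
wastes the energy $2v$. Repulsion gives each successive jump its own
threshold. Any of the $j$ particles still at the rear can make that jump, and
the delay drops to $2/j$.

\emph{Flux and lag.} The flux $I_k=\dot S_k=A_kP_k-B_kP_{k+1}$ obeys
\begin{equation}
\dot I_k=\dot A_kP_k-\dot B_kP_{k+1}+A_kI_{k-1}+B_kI_{k+1}-(A_k+B_k)I_k\;,
\end{equation}
with $I_{-1}=I_n=0$. The source terms and the off-diagonal coefficients are
nonnegative. So are the initial fluxes, if the chain starts from $K=0$ at a
finite time. Sending that time to $-\infty$, we get $I_k\ge0$. This is an
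instance of the familiar positivity properties of birth-and-death
chains~\cite{kar}.

Let $\pi_k$ be the equilibrium distribution at the current value of $\Delta$,
and let $\Pi_k=\sum_{j>k}\pi_j$. Detailed balance, $A_k\pi_k=B_k\pi_{k+1}$,
gives
\begin{equation}
\frac{P_k}{\pi_k}-\frac{P_{k+1}}{\pi_{k+1}}=\frac{I_k}{A_k\pi_k}
=I_k\Big(\frac1{a_k\pi_k}+\frac1{b_k\pi_{k+1}}\Big)\;.
\end{equation}
Hence $P_k/\pi_k$ is nonincreasing in $k$, and the left-hand side is at most
$(1-S_k)/(1-\Pi_k)-S_k/\Pi_k$. On the right we use $\pi_k\le1-\Pi_k$ and
$\pi_{k+1}\le\Pi_k$. Multiplying by $\Pi_k(1-\Pi_k)$, we obtain
\begin{equation}
\Pi_k-S_k\ge s_k(\Pi_k)\,\dot S_k\ge0\;,\qquad
s_k(p)=\frac p{a_k}+\frac{1-p}{b_k}\;.
\label{eq:lag}
\end{equation}

\emph{The lower bound.} Consider also the reverse sweep, in which $\Delta$
decreases at the speed $v$ and the chain starts from $K=n$. Let
$\bar S_k(\tau)$ be its probability of $K>k$ at the moment when
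$\Delta=v\tau$. By (\ref{eq:theta}), exchanging the two sites turns it into the
forward sweep. As functions of $\Delta$,
\begin{equation}
\bar S_k(\Delta)=1-S_{n-1-k}(2F-\Delta)\;,\qquad
\Pi_k(\Delta)=1-\Pi_{n-1-k}(2F-\Delta)\;.
\label{eq:mirror}
\end{equation}
Since $s_{n-1-k}(1-p)=s_k(p)$, the mirror image of (\ref{eq:lag}) reads
$\bar S_k-\Pi_k\ge s_k(\Pi_k)\,\dot{\bar S}_k$. We multiply it by $s_k(S_k)$,
multiply (\ref{eq:lag}) by $s_k(\bar S_k)$, and add. Because $s_k$ is affine,
the left-hand sides sum to $s_k(\Pi_k)(\bar S_k-S_k)$. The equilibrium
distribution therefore cancels, leaving
\begin{equation}
\bar S_k-S_k\ge s_k(\bar S_k)\dot S_k+s_k(S_k)\dot{\bar S}_k
=\frac d{d\tau}\Big[\frac{S_k\bar S_k}{a_k}
-\frac{(1-S_k)(1-\bar S_k)}{b_k}\Big]\;.
\end{equation}
Integration over $\Delta$, with the help of (\ref{eq:mirror}), yields
\begin{equation}
w_k+w_{n-1-k}-2F\ge v\Big(\frac1{a_k}+\frac1{b_k}\Big)\;.
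\label{eq:area}
\end{equation}
The sum over $k$ is $2D_n\ge4vH_n$, which is (\ref{eq:lower}).

\emph{The effect of repulsion.} Put $R_k=(n-k)f_k+kf_{k-1}$, omitting terms
whose coefficient is zero. The master equation gives
$2\,d\langle K\rangle/d\tau=\langle R_K-K\rangle$. The same average taken with
$\pi$ vanishes. Subtracting it and summing by parts, we find
\begin{equation}
2\frac{d\langle K\rangle}{d\tau}=\sum_k(1+R_k-R_{k+1})(\Pi_k-S_k)\;.
\end{equation}
By (\ref{eq:mirror}) we have $\sum_k\int\Delta\,d\Pi_k=nF$, so that
$\sum_k\int(\Pi_k-S_k)\,d\Delta=D_n$. We arrive at the identity
\begin{equation}
D_n=2vn-\sum_k\int(R_k-R_{k+1})(\Pi_k-S_k)\,d\Delta\;,
\end{equation}
in which
\begin{equation}
R_k-R_{k+1}=(n-k-1)(f_k-f_{k+1})+k\,(f_{k-1}-f_k)\;.
\end{equation}
For repulsion the thresholds are nondecreasing, so $R_k\ge R_{k+1}$, and
(\ref{eq:upper}) follows from (\ref{eq:lag}). If $\mu(n-1)>\mu(0)$, then
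$\theta_{k+1}>\theta_k$ for some $k$, and $R_k>R_{k+1}$ for all $\Delta$. As
$\dot S_k$ does not vanish identically, the inequality is then strict.

\emph{Pair repulsion.} Now $\theta_k=F+(2k+1-n)u$. We need the estimates
\begin{equation}
S_k\le n\,e^{-\beta(\theta_k-\Delta)^+},\qquad
1-S_k\le n\Big(1+\frac{\lambda_k}{2v}\Big)e^{-\kappa\lambda_k},\qquad
\lambda_k=(\Delta-\theta_k)^+ .
\label{eq:tails}
\end{equation}
They also hold if the chain starts from $K=0$ at any moment with
$\Delta\le\theta_0$.

To prove them, let $Z=(K-k)^+$ and $Y=(k+1-K)^+$. The thresholds are ordered,
so $Z$ rises at a rate at most $(n-Z)f_k/2$ and falls at a rate at least
$Z(1-f_k)/2$. The same is true of $Y$, with $f_k$ and $1-f_k$ interchanged.
Thus
\begin{equation}
2\frac{d\langle Z\rangle}{d\tau}\le nf_k-\langle Z\rangle\;,\qquad
2\frac{d\langle Y\rangle}{d\tau}\le n(1-f_k)-\langle Y\rangle\;.
\label{eq:ZY}
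\end{equation}
As $f_k$ increases with time, $S_k\le\langle Z\rangle\le nf_k$, which gives the
first estimate. The second is trivial for $\Delta\le\theta_k$. Otherwise we
integrate from $\Delta=\theta_k$, where $Y\le n$, and obtain
\begin{equation}
1-S_k\le\langle Y\rangle\le ne^{-\lambda_k/2v}
+\frac n{2v}\int_0^{\lambda_k}e^{-(\lambda_k-z)/2v-\beta z}\,dz\;.
\end{equation}
Both exponentials are at most $e^{-\kappa\lambda_k}$, and (\ref{eq:tails})
follows.

Let $y_k$ solve the two-state equation $\dot y_k=A_k(1-y_k)-B_ky_k$, with
$y_k(-\infty)=0$. The derivation of (\ref{eq:area}) applies to $y_k$ and
$y_{n-1-k}$. With only two states, the first relation in (\ref{eq:lag}) is an
equality, and so is (\ref{eq:area}). Therefore
\begin{equation}
\sum_k\int\Delta\,dy_k=nF+2vH_n\;.
\label{eq:twostate}
\end{equation}
The function $S_k$ obeys the same equation as $y_k$, with the additional term
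\begin{equation}
h_k=-A_k(1-S_{k-1})+B_kS_{k+1}\;,\qquad S_{-1}=1\;,\quad S_n=0\;.
\end{equation}
Since $A_k+B_k\ge1/2$, we have
\begin{equation}
|S_k(\tau)-y_k(\tau)|\le\int_{-\infty}^\tau
e^{-(\tau-\tau')/2}|h_k(\tau')|\,d\tau'\;.
\label{eq:compare}
\end{equation}
By (\ref{eq:tails}), the first term of $h_k$ is at most
$\frac12n^2(1+\lambda_{k-1}/2v)\,e^{-2\kappa u-\kappa d}$ in modulus, where $d$
is the distance of $\Delta$ from $[\theta_{k-1},\theta_k]$. The second term
obeys the same bound with $k$ replaced by $k+1$. Moreover,
\begin{equation}
\int\Big(1+\frac{\lambda_{k-1}}{2v}\Big)e^{-\kappa d}\,d\Delta
\le2\Big(u+\frac1\kappa\Big)+\frac1v\Big(u+\frac1\kappa\Big)^2
\le\frac2v\Big(u+\frac1\kappa\Big)^2 .
\end{equation}
From (\ref{eq:compare}) we get $\int|S_k-y_k|\,d\Delta\le2\int|h_k|\,d\Delta$.
Summing over $k$ and using (\ref{eq:twostate}) proves (\ref{eq:pair}).

\section{Efficiency in the steady state}
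\label{sec:ring}

We return to the ring. Let $m=\lceil q\rceil$ and $F\ge0$, and suppose that
\begin{equation}
\gamma=\min(u,\;1-2F-mu)>0\;.
\label{eq:gamma}
\end{equation}
Our main result is
\begin{equation}
|X-3|+\Big|E-3F-\frac{12}t\,\frac{H(q)}q\Big|\le C\,L^2t^2e^{-\gamma\kappa/4}\;.
\label{eq:result}
\end{equation}
Here and below, $C$ and $c$ denote positive constants which depend only on $m$.

Independent particles have the same $X$ and $E$ as a single one. They are
covered by the case $N=1$, $L=6$, where $u$ plays no role and $H(q)/q=1$. Now
fix $q$ and $u$, and let $\kappa/\ln(Lt)\to\infty$. Then (\ref{eq:result})
gives both formulas (\ref{eq:main}) with vanishing relative error. This is
uniform in $F>0$, as long as $\gamma$ stays bounded away from zero.

The difficulty in proving (\ref{eq:result}) is that the loss depends on how the
particles are shared among the wells. The sharing is decided by rare slips,
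which do not obey detailed balance. We shall bound the slip probabilities from
above and below, and deduce that the sharing is as even as possible.

Put $\epsilon=L^4t^2e^{-\gamma\kappa/2}$, so that the right-hand side of
(\ref{eq:result}) is $Ct\sqrt\epsilon$. We always have $|X|\le4t$ and
$|E|\le8$, so we may assume that $\epsilon$ is smaller than a suitable constant
$c$. In particular, $\kappa\ge1$ and $v\le\gamma/2$. We also put
\begin{equation}
G_n=1-2F-(n-1)u\;,
\end{equation}
which is at least $\gamma$ for $n\le m+1$.

At the end of each period we translate the ring back by three sites. This does
not change the steady state. The \emph{minima} are the sites with $x\bmod3=2$.
The configuration $\xi^\ell$ has $\ell$ particles at every minimum and none
elsewhere, and $\delta_x$ is a single particle at $x$. Inequalities between
configurations are meant site by site.

\emph{Upper bound on slips.} Call a period \emph{clean} if no particle enters a
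barrier site and each stroke ends with all particles on front sites. A clean
period restores a configuration supported on the minima. We claim that a period
starting from $\omega\le\xi^n$, with $n\le m+1$, fails to be clean with
probability at most
\begin{equation}
\epsilon_n=CLt^2e^{-\kappa G_n}\le C\epsilon\;.
\label{eq:clean}
\end{equation}

Until the first failure, the wells evolve as independent chains of
Sec.~\ref{sec:stroke}. The probability of entering a barrier is therefore at
most the time integral of the mean entry rate, computed for these chains. As
$G_n$ decreases with $n$, it is enough to treat a well with $n$ particles.
A jump has rate at most $e^{-\beta(\delta U)^+}$, and the prefactors in
(\ref{eq:tails}) are at most $Ct$.

For a backward exit from the state $K=k$, the cost is
$\delta U\ge1-\Delta^+-F-(n-k-1)u$. For a forward exit from $K=k+1$, it is
$\delta U\ge1-(-\Delta)^++F-ku$. Checking the two signs of $\Delta$, we find
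\begin{equation}
\delta U+(\Delta-\theta_k)^+\ge G_n\qquad\text{and}\qquad
\delta U+(\theta_k-\Delta)^+\ge G_n\;,
\end{equation}
respectively. By (\ref{eq:tails}), the mean entry rate from one well is at most
$Cte^{-\kappa G_n}$. At the end of a stroke $\lambda_{n-1}\ge G_n$, so the
probability of $K<n$ has the same bound. This proves (\ref{eq:clean}). The
proof also works if we start at $\tau=1$, because $\theta_0\ge-1+v$.

\emph{Lower bound on slips.} Let $1\le\ell\le m$, and start a period from
$\xi^\ell+\delta_x$. We claim the following.
\begin{itemize}
\item[(i)] With probability at least $c$, the period ends in
$\xi^\ell+\delta_{x'}$ for some minimum $x'$.
\item[(ii)] If $x$ is a minimum, the period ends in $\xi^\ell+\delta_{x-3}$
with probability at least $ce^{-\kappa G_{\ell+1}}$.
\end{itemize}
We shall prescribe pieces of trajectories in which one particle moves, while
all jumps of the others cost at least $\gamma/2$. The integrated jump rate of
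the others is at most $CLte^{-\beta\gamma/2}\le C\epsilon$, so keeping them at
rest changes the probability by at most a factor $2$. The total jump rate of
the moving particle is at most $1$. Hence it makes a prescribed sequence of up
to three jumps in unit time with probability at least $c$ times the product of
their minimal rates.

If $x$ is a minimum, (i) follows from (\ref{eq:clean}). Otherwise $x$ is
adjacent to a minimum. For $\tau\le1$, the jump into it costs at most
$-1+v+F+\ell u<0$, and jumps out of the minima cost at least
$1-v-F-\ell u\ge\gamma/2$. We let the extra particle make this jump and apply
(\ref{eq:clean}) from $\tau=1$.

For (ii) we use the part of the third stroke with $\Delta>0$. There the
potentials of the barrier, rear, and front sites are $0$, $\Delta-1$, and $-1$.
Once $\Delta\ge1-F$, every jump from a front site holding at most $\ell+1$
particles costs at least $\gamma$.

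Suppose first that $\beta\le1/2v$, so that $\kappa=\beta$. By (\ref{eq:tails})
and (\ref{eq:clean}), with probability at least $1/2$ all particles are on the
front sites of their own wells at $\Delta=1-F$. In the next unit of time, let
one particle of the fuller well jump backward three times. The costs are at
most $G_{\ell+1}+v$, $0$, and $-1-F+\ell u<0$. The particle lands on the front
site of the preceding well, and we keep everything at rest afterwards. Since
$\beta v\le1/2$, this has the probability claimed in (ii).

Suppose next that $\beta>1/2v=\kappa$. At $\Delta=F+(\ell-\frac12)u$, all
thresholds of all wells are at least $u/2$ away. So, with probability at least
$1/2$, every front site holds $\ell$ particles and the extra one is on the rear
site of its well. From then on, jumps from these front sites cost at least
$\gamma/2$. The forward and backward jumps of the extra particle cost
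$F+\ell u-\Delta$ and $1-F-\Delta$. Its jump rate, integrated up to
$\Delta=1-F$, is at most
\begin{equation}
\frac1{2v}\Big[\int_{-\infty}^{G_{\ell+1}}f(z)\,dz
+\int_{-\infty}^0f(z)\,dz\Big]\le\kappa G_{\ell+1}+2\ln2\;.
\end{equation}
It therefore waits until that moment with probability at least
$ce^{-\kappa G_{\ell+1}}$. The last two backward jumps of the previous case
complete the proof of (ii).

\emph{Even sharing.} The total rate $\omega_xf(-\delta U)/2$ of jumps $x\to y$
increases with $\omega_x$ and decreases with $\omega_y$. We can thus use the
standard coupling of misanthrope processes \cite{coc,lig}. Attach to each
directed bond a Poisson set of points $(\tau,z)$, $z>0$, of unit intensity. Any
copy of the system jumps at such a point if its rate exceeds $z$. This
preserves the order $\omega\le\omega'$. Indeed, if $\omega_x=\omega'_x$, the
upper copy cannot jump alone, and if $\omega_y=\omega'_y$, the lower one
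cannot.

Fix $1\le\ell\le m$ and write $\xi=\xi^\ell$. For a configuration $\omega$, let
$\sigma$ be the sitewise minimum of $\omega$ and $\xi$, and let $\Phi(\omega)$
be the number of particles in $\sigma$. If the period is clean for the copy
started from $\sigma$, then $\Phi$ does not decrease. The mean of the negative
part of its increment is thus at most $N\epsilon_\ell$. In the steady state the
positive part has the same mean, whence
\begin{equation}
\mathrm{Prob}(\Phi\text{ increases in a given period})\le N\epsilon_\ell\;.
\label{eq:balance}
\end{equation}

Suppose that $\omega$ is not comparable with $\xi$. Then $\omega_x>\xi_x$ at
some site $x$, and $\omega_y<\xi_y$ at some minimum $y$. We run coupled copies
from $\omega$, $\sigma$, $\sigma+\delta_x$, $\xi$, and $\xi+\delta_x$.
Condition on the periods being clean for $\xi$. After $i$ periods, the last
copy is then $\xi+\delta_{x_i}$. The conditioning acts on each period
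separately, so $x_i$ is a Markov chain, invariant under translation by $3$.
Its transition probabilities are at least those in (i) and (ii) minus
$\epsilon_\ell$. Since $G_\ell=G_{\ell+1}+u$, we have
$\epsilon_\ell\le C\epsilon\,e^{-\kappa G_{\ell+1}}$, and the subtraction only
changes $c$.

Observed on its visits to the minima, $x_i$ is a random walk on a cycle of
$L/3$ points. It steps one point backward with probability at least
$p=ce^{-\kappa G_{\ell+1}}$. It is irreducible and its stationary distribution
is uniform, so its mean return time is $L/3$ \cite{kac}. Conditioning on the
first step shows that the mean time to reach the next point in the forward
direction is at most $L/3p$. Any point is therefore reached in mean time at
most $L^2/p$. By (i), the wait for the next visit to a minimum takes at most
$C$ periods on average. By Markov's inequality, there is an integer
$M\le CL^2/p$ such that $x_i=y$ for some $i\le M$ with probability at least
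$3/4$.

Now $M\epsilon_\ell\le CL^3t^2e^{-\kappa u}\le C\epsilon$. So, with
unconditional probability at least $1/2$, the first $M$ periods are clean for
both $\xi$ and $\sigma$, and $x_i=y$ for some $i\le M$. At that moment the copy
started from $\sigma+\delta_x$ has the form
$\sigma+\delta_{x'}\le\xi+\delta_y$. Because $\sigma_y<\xi_y$, this implies
$\sigma+\delta_{x'}\le\xi$, whether or not $x'=y$. This copy also lies below
the one started from $\omega$. Hence $\Phi$ has increased. Comparing with
(\ref{eq:balance}), we find that in the steady state
\begin{equation}
\mathrm{Prob}(\omega\text{ is not comparable with }\xi^\ell)
\le2MN\epsilon_\ell\le C\epsilon\;.
\end{equation}
We use this for $\ell=m$ and, if $m>1$, for $\ell=m-1$. Since $m-1<q\le m$, the
number of particles fixes the direction of both comparisons, and
\begin{equation}
\mathrm{Prob}(\xi^{m-1}\le\omega\le\xi^m)\ge1-C\epsilon\;.
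\label{eq:even}
\end{equation}

\emph{Energy balance.} With probability at least $1-C\epsilon$, a period in the
steady state starts as in (\ref{eq:even}) and is clean. The total shift is then
$3N$. In any event, its modulus is bounded by the number of attempts, a Poisson
variable with mean $4tN$. The Cauchy--Schwarz inequality gives
$|X-3|\le Ct\sqrt\epsilon$.

The input energy is at most $8N$ in modulus, so the exceptional periods
contribute at most $C\epsilon$ to $E$. A clean period restores the potential
energy. Its input therefore equals the sum, over wells and strokes, of
\begin{equation}
\int\Delta\,dK=\int(n\,\mathbf 1_{\Delta>0}-K)\,d\Delta\;.
\label{eq:functional}
\end{equation}
The right-hand side is bounded by $4n$, so we may average it over an isolated
chain, with error $C\epsilon$. All thresholds lie in $[-1+\gamma,1-\gamma]$. By
(\ref{eq:tails}), the chain with the infinite ramp has $K=0$ at the beginning
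of the stroke, except with probability $C\epsilon$. For the same reason, the
range of $\Delta$ outside the stroke contributes at most $C\epsilon$ to
(\ref{eq:loss}). From (\ref{eq:lower}) and (\ref{eq:pair}), the mean of
(\ref{eq:functional}) is then $nF+2vH_n+O(\epsilon)$.

There are three strokes, and by (\ref{eq:even}) the average of $H_n$ over the
wells is $H(q)$. Hence $E=3F+6vH(q)/q+O(\epsilon)$. With $v=2/t$, this
completes the proof of (\ref{eq:result}).

\section{Stepwise driving}

In the simulations of Ref.~\cite{sla3} the potential changes only at integer
times. Let therefore $t$ be an integer, and replace $V(x,\tau)$ by
$V(x,\lfloor\tau\rfloor)$. We show that for $\beta\le t/4$ the estimate
(\ref{eq:result}) remains true, with an additional error $C\beta/t^2$, if $H_n$
is replaced by
\begin{equation}
\widehat H_n=\frac14\sum_{k=0}^{n-1}\int_0^1\coth\frac1{2s_k(y)}\,dy\;,\qquad
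s_k(y)=\frac{2y}{n-k}+\frac{2(1-y)}{k+1}\;.
\label{eq:step}
\end{equation}

The replacement of the potential changes each rate by a factor at most
$e^{\beta v}\le e^{1/2}$. The inequalities (\ref{eq:ZY}) keep their form, so
(\ref{eq:tails}) holds up to this factor. For $\beta\le1/2v$, the derivation of
(\ref{eq:clean}) and (\ref{eq:even}) used only these estimates, the coupling,
and bounds on the rates up to constants. It therefore stands. In
(\ref{eq:functional}) the integral becomes a sum over integer times. Summing
(\ref{eq:compare}) over these times, we may again replace $S_k$ by the
two-state solution $y_k$, with error $C\epsilon$. Only (\ref{eq:twostate}) must
be recalculated.

We drop the index $k$. Let $\Delta_i$ be the value of $\Delta$ for
$i\le\tau<i+1$, and let $p_i=p(\Delta_i)$, where
$p(\Delta)=A/(A+B)=f\big(\Delta-\theta+\beta^{-1}\ln(a/b)\big)$. We have
$A+B=1/s(p)$. In terms of $d_i=p_i-y(i)$,
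\begin{equation}
y(i+1)-y(i)=\big(1-e^{-1/s(p_i)}\big)d_i\;,\qquad
d_{i+1}=e^{-1/s(p_i)}d_i+p_{i+1}-p_i\;.
\label{eq:recursion}
\end{equation}
As $s\le2$ and $0\le p_{i+1}-p_i\le\beta v/4$, it follows that
$0\le d_i\le C\beta v$. Summation by parts gives
\begin{equation}
\sum_i\Delta_i\,[y(i+1)-y(i)]=\sum_i\Delta_i\,(p_{i+1}-p_i)+v\sum_id_i\;.
\end{equation}
Since $\int|p''|\,d\Delta=\beta/2$, the first sum on the right equals
$\int\Delta\,dp-v/2+O(\beta v^2)$, where
$\int\Delta\,dp=\theta-\beta^{-1}\ln(a/b)$. By (\ref{eq:recursion}), the second
is a Riemann sum with mesh $O(\beta v)$,
\begin{equation}
\sum_id_i=\int_0^1\frac{dy}{1-e^{-1/s(y)}}+O(\beta v)\;.
\end{equation}
When we sum over $k$, the logarithms cancel and the thresholds add up to $nF$.
The total is $nF+2v\widehat H_n+O(\beta v^2)$, as claimed.

For $n\ge2$ we have $s_k(y)<2$ when $0<y<1$. Hence
$\widehat H_n<n\widehat H_1$, with $\widehat H_1=\frac14\coth\frac14$. So
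repulsion enhances the efficiency for every $q>1$ under stepwise driving as
well, in the regime $\ln(Lt)\ll\beta\ll t$. The gain is now bounded. From
$1\le\coth z\le1+1/z$ we get $n/4\le\widehat H_n\le n/4+H_n$, and for large $q$
the loss is reduced by the factor $\coth\frac14\approx4.08$.

\section{Conclusions}

We proved that on-site repulsion enhances the efficiency of the reversible
ratchet, and we found the size of the effect. At low temperature and slow
driving, the work is unchanged up to exponentially small terms, while the loss
is multiplied by $H(q)/q$. The factor is the same throughout the interval
$0<u<(1-2F)/\lceil q\rceil$. At one particle per site it equals $11/18$. At
equal load and efficiency, the interacting motor can run $q/H(q)$ times faster.
For $Ft\to0$ the ratio $\eta/\eta_0$ itself tends to $q/H(q)$, which grows as
$q/\ln q$.

This confirms the energetic origin of the effect proposed in Ref.~\cite{sla3}.
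Repulsion separates the thresholds of successive jumps, so that many particles
compete for each jump and the delay shrinks. It also lowers the exponent $G_n$
and makes slips more frequent, in line with the larger work fluctuations seen
there.

For a single linear stroke the results need no limit. Every repulsive
interaction helps, no on-site interaction brings the loss of $n$ particles
below $2vH_n$, and pair repulsion comes arbitrarily close to this value. A
collective advantage of the kind found in Ref.~\cite{rol} thus exists with a
static interaction and single-particle jumps, at any speed. In this setting
its optimal form is logarithmic.

Some limitations remain. The bound (\ref{eq:result}) is useful for rings whose
size is at most exponential in $\kappa$, and it does not cover the limit
$L\to\infty$ at fixed temperature. It gives no quantitative information at
$t=16$ and $L=1200$, the values typical of Ref.~\cite{sla3}. We also used
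Poissonian attempts instead of exactly $N$ attempts per unit of time. Finally,
for $q\le1$ and fixed $u$ there is no gain at leading order, because the
particles end up in different wells. A gain at such densities was observed in
Ref.~\cite{sla1}. Describing it would require the steady state for $u$ of order
$1/\kappa$, where the sharing need not be even.

\end{document}
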